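\documentclass[aps,prb,onecolumn,amssymb]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\av}[1]{\langle{#1}\rangle}
\def\p{\partial}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\cD{{\cal D}}\def\cE{{\cal E}}
\def\cG{{\cal G}}\def\cH{{\cal H}}\def\cJ{{\cal J}}\def\cL{{\cal L}}
\def\cM{{\cal M}}\def\cS{{\cal S}}\def\cT{{\cal T}}
\def\tp{{\rm top}}\def\bt{{\rm bot}}
\def\eq{{\rm e}}\def\st{{\rm st}}\def\lc{{\rm lc}}

\begin{document}

\title{Convergent Response Theory for a Fluid between Thermostatted Walls:\\
Exponential Relaxation, Steady-State Distribution, and Fluctuation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the response of a classical fluid to its boundary temperatures
is given by a convergent series. The fluid consists of any finite number of
Lennard-Jones-type particles obeying Newton's equations in a film. Noise and
friction act only on Brownian particles bound to the two walls. Without any
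ergodic or hydrodynamic hypothesis, we show that the equilibrium
time-correlation functions decay exponentially. For small temperature changes
with arbitrary time-dependence, the response series converges uniformly in
time. Its first term is the surface formula obtained formally by Onuki and
others. An exact surface-to-bulk relation divides the steady-state response
into local-equilibrium and dissipative parts to all orders, and Green's
integral for the film is finite and strictly positive. We also prove the
McLennan-Zubarev form of the steady-state distribution and a steady-state
fluctuation theorem. The constants depend on the system size.
\end{abstract}

\maketitle

\section{Introduction}

The formulas of Green\cite{Green} and Kubo\cite{Kubo} relate transport
coefficients to equilibrium fluctuations. For a mechanical perturbation, they
follow by expansion in an extra term of the Hamiltonian. A temperature
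difference supplies no such term. McLennan\cite{McL} and Zubarev\cite{Zu}
therefore described heat conduction by a local-equilibrium ensemble multiplied
by the exponential of a time integral of the heat flux.

In practice, heat enters through boundaries. Petravic and
Harrowell\cite{Harrowell} expressed the thermal conductivity by boundary
fluctuations. Response formulas for open systems were derived by Kundu, Dhar,
and Narayan\cite{KDN} and, for general variables and frequencies, by
Narayan\cite{Narayan}. Onuki\cite{Onuki} studied a fluid film between two
layers of bound particles with Nos\'e-Hoover thermostats. He converted the
heat flows from the thermostats into bulk quantities, separated the response
into local-equilibrium and dissipative parts, and arrived at the
McLennan-Zubarev distribution.

These derivations presuppose that the time integrals converge, that a steady
distribution is approached, and that one may expand in the temperature changes
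before letting $t\to\infty$. None of this is automatic. With Nos\'e-Hoover
thermostats, a heat-conducting steady state contracts the phase volume and has
no density\cite{HHP,Ruelle}. With diffusely reflecting walls, slow particles
can prevent exponential relaxation\cite{Aoki,Yarmola}. Highly excited
oscillators can do the same in chains with Langevin friction at the
ends\cite{HM}.

A rigorous theory exists for oscillator chains whose coupling grows at least
as fast as the pinning. It gives exponential relaxation and a fluctuation
theorem at arbitrary temperatures\cite{EPR,RBT1,RBT2}, and the relaxation
result extends to networks\cite{CEHR}. It relies on fixed neighbors and on
forces that grow with distance. For particles with a long-range repulsion and
thermal walls, Goldstein, Kipnis, and Ianiro\cite{GKI} obtained a unique
steady state depending continuously on the wall temperature. For Lennard-Jones
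potentials, exponential relaxation has been proved with friction and noise on
every particle\cite{Herzog,BGH}, which removes energy conservation in the
bulk. General theorems on linear response\cite{Majda} and on the McLennan form
for diffusion processes\cite{MN} take exponential relaxation as a hypothesis.
We know of no proof that the thermal response series converges for a fluid
with Hamiltonian bulk motion.

In this paper, we give such a proof in Onuki's geometry, with Brownian
thermostats on the bound particles. The particle number, the density, and the
reference temperature are arbitrary, and no interaction is assumed weak. We
establish all three presupposed properties, bound the error of the linear
response uniformly in time, and control every higher order.

Everything follows from one inequality, Eq.~(\ref{key}), whose idea is simple.
If little entropy is produced at the walls, the bound particles are almost
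canonically distributed for each state of the fluid. At bounded energy this
forces equilibrium, because displacements of one bound particle produce
independent forces on all the fluid particles. At high energy it is
impossible, because the canonical distribution would have to follow the fast
motion of the fluid. A virial inequality shows that collisions cannot hide
this motion. The form of Eq.~(\ref{key}) is modeled on the kinetic Poincar\'e
inequality of Albritton {\it et al.}\cite{AAMN} We also borrow the use of
correctors from Dolbeault, Mouhot, and Schmeiser\cite{DMS} and the argument by
defect measures\cite{Gerard,Tartar} from the theory of damped
waves\cite{Lebeau}.

Section II introduces the model and states the inequality. Section III treats
the linear response and its remainder, and Sec.~IV the nonlinear steady state.
The inequality is proved in Appendices A--C, and its time-dependent form in
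Appendix D.

\section{Theoretical background}

We consider $N$ particles of mass $m$ in the film $0<z<H$ in $d=2$ or 3
dimensions. The lateral directions are periodic, with area $A$, and $V=AH$.
The positions, momenta, and velocities are ${\bm r}_i$, ${\bm p}_i$, and
${\bm v}_i$. Each boundary layer $K$ (top or bottom) contains $M\ge1$ bound
particles at ${\bm x}_k\in\mathbb{R}^d$. We write $q=({\bm r}_i)$,
$p=({\bm p}_i)$, $x=({\bm x}_k)$, and $\Gamma=(q,p,x)$, while
$\Gamma^*=(q,-p,x)$. The symbol $\nabla$ is reserved for the gradient in $x$,
and $\nabla_K$ is its part in the layer $K$.

We set $k_B=1$. The letters $c$ and $C$ denote positive constants that may
change from line to line. They depend on the model, including $N$, but not on
time, on the temperature protocol, or on the observed variable.

\subsection{Fluid and bound particles}

The total energy is $\cH=E+\cH_\tp+\cH_\bt$ with $E=\sum_ie_i$ and
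\begin{align}
e_i&=\frac{|{\bm p}_i|^2}{2m}+w(z_i)
 +\frac12\sum_{j\ne i}\phi({\bm r}_{ij}),\\
\cH_K&=\sum_{k\in K}\Big[\frac{s_0}{2}|{\bm x}_k-{\bm R}_k|^2
 +\sum_i\psi({\bm r}_i-{\bm x}_k)\Big]+U_K .
\end{align}
Here ${\bm r}_{ij}={\bm r}_i-{\bm r}_j$, $s_0>0$, and ${\bm R}_k$ are the
pinning centers. The interaction $U_K$ within the layer $K$ is bounded
together with all its derivatives. The pair potentials $\phi$ and $\psi$ are
laterally periodic. We make two assumptions.

(a) The potential $\phi$ is even, is smooth for ${\bm r}\ne0$, and tends to
$+\infty$ as ${\bm r}\to0$. For small $r$, its gradient $\phi'$ satisfies
\begin{equation}
-{\bm r}\cdot\phi'\ge c\phi,\qquad r|\phi'|\le C\phi. \label{core}
\end{equation}
The confining potential $w$ is smooth for $0<z<H$. It diverges at both walls
and obeys Eq.~(\ref{core}) as a function of the distance from each. We add a
constant to $w$ so that $E\ge1$.

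(b) The wall-fluid potential $\psi$ is smooth and integrable, and it tends to
zero with all its derivatives as $|z|\to\infty$. None of its lateral Fourier
components vanishes identically in $z$.

Assumption (a) covers the Lennard-Jones potential and the 9-3 wall potential.
Assumption (b) holds, after summation over the lateral images, for every
nonzero smooth radial potential of finite range. It also holds for the
Lennard-Jones form with $r^2$ replaced by $r^2+r_0^2$, for any $r_0>0$. In
both cases the radial Fourier transform is analytic at positive wave numbers
and not identically zero.

The phase space is the open set with $0<z_i<H$ and
${\bm r}_i\ne{\bm r}_j$. It is connected, and the sets $\cH\le R$ are compact
in it.

\subsection{Thermostats and heat inputs}

The fluid obeys Newton's equations, generated by
\begin{equation}
\cA=\frac{p}{m}\cdot\p_q-\p_q\cH\cdot\p_p ,
\end{equation}
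in which $x$ is a parameter. Note that $\cA\cH=0$. The bound particles obey
\begin{equation}
d{\bm x}_k=-\frac{\p\cH}{\p{\bm x}_k}dt+\sqrt{2T_K(t)}\,d{\bm W}_k
\qquad(k\in K),
\end{equation}
with independent Wiener processes ${\bm W}_k$. Their mobility has been
absorbed into the unit of time. We set $T_K(t)=T+\delta T_K(t)$, $\beta=1/T$,
$\beta_K=1/T_K$, and
\begin{equation}
\delta=\sup_{K,t}|\delta T_K(t)| .
\end{equation}

The heat flow from the thermostat $K$ is the Stratonovich product
$\cJ_K=\sum_{k\in K}(\p\cH/\p{\bm x}_k)\circ\dot{\bm x}_k$, so
$\dot\cH=\cJ_\tp+\cJ_\bt$. Its It\^o drift is
\begin{equation}
j_K=T_K\nabla_K^2\cH-|\nabla_K\cH|^2 .
\end{equation}
This is bounded above, so the energy does not diverge in a finite time.

We divide the energy between the walls as
\begin{equation}
\cE_\tp=\cH_\tp+\sum_i\frac{z_i}{H}(e_i-h),\qquad
\cE_\bt=\cH-Nh-\cE_\tp .
\end{equation}
The constant $h$ is arbitrary and may be taken as the enthalpy per particle.
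With $\cG=H\cA\cE_\tp=-H\cA\cE_\bt$, the chain rule gives
\begin{equation}
\cJ_\tp=\dot\cE_\tp-\cG/H,\qquad \cJ_\bt=\dot\cE_\bt+\cG/H. \label{sb}
\end{equation}
Let ${\bm F}_{ij}=-\phi'({\bm r}_{ij})$ and
${\bm F}_i^K=-\p\cH_K/\p{\bm r}_i$. Then
\begin{equation}
\cG=\sum_i(e_i-h)v_i^z
+\frac12\sum_{i<j}z_{ij}{\bm F}_{ij}\cdot({\bm v}_i+{\bm v}_j)
+\sum_i{\bm v}_i\cdot[(z_i-H){\bm F}_i^\tp+z_i{\bm F}_i^\bt].
\end{equation}
The first two sums are Green's integrated heat flux. The last is the flux
along the wall-fluid bonds, neglected in Ref.~\onlinecite{Onuki} for thin
layers. Keeping it makes Onuki's surface-to-bulk relation (\ref{sb}) exact.
From Eq.~(\ref{core}) we have $|\cG|\le CE^{3/2}$.

\subsection{Fokker-Planck equation and basic inequality}

The distribution $P(\Gamma,t)$ obeys
\begin{equation}
\dot P=-\cA P+\sum_K\cS_KP,\qquad
\cS_KP=\nabla_K\cdot(T_K\nabla_KP+P\nabla_K\cH). \label{FP}
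\end{equation}
Let $P_\eq\propto e^{-\beta\cH}$ be the canonical distribution, with average
$\av{\cdots}_\eq$. The adjoint of $\nabla$ in this average is
$\nabla^\dagger=-\nabla+\beta\nabla\cH$. The ratio $f=P/P_\eq$ satisfies
\begin{equation}
\dot f+\cL f=\cM(t)f,\qquad \cM(t)=\sum_K\delta T_K(t)\cM_K, \label{feq}
\end{equation}
where
\begin{equation}
\cL=\cA+T\nabla^\dagger\cdot\nabla,\qquad
\cM_Kf=\nabla_K^\dagger\cdot(\beta f\nabla_K\cH-\nabla_Kf).
\end{equation}

We use the norms
\begin{equation}
\|f\|^2=\av{|f|^2}_\eq,\qquad \|f\|_+^2=\|f\|^2+\|\nabla f\|^2,\qquad
\|b\|_-=\sup_{\|f\|_+=1}|\av{fb}_\eq| ,
\end{equation}
and call the last two Hilbert spaces $X_\pm$. A test function is a smooth
function of compact support, and an overline denotes complex conjugation.
Expanding $\|\nabla f-\beta f\nabla\cH/2\|^2\ge0$ and integrating by parts, we
find
\begin{equation}
\beta^2\|f\nabla\cH\|^2\le4\|\nabla f\|^2+2\beta\av{|f|^2\nabla^2\cH}_\eq
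\le C\|f\|_+^2 . \label{force}
\end{equation}
Hence
\begin{equation}
\|\cM(t)f\|_-\le C_{\rm m}\delta\|f\|_+,\qquad \av{\cM(t)f}_\eq=0 .
\label{Mb}
\end{equation}

Our central result, proved in Appendix C, is the following. {\it Under (a) and
(b), there is a constant $C_0$ such that}
\begin{equation}
\|f\|_+\le C_0\|(\zeta+\cL)f\|_- \label{key}
\end{equation}
{\it for all complex $\zeta$ with ${\rm Re}\,\zeta\ge0$ and all test functions
with $\av{f}_\eq=0$.}

In Appendix D, we deduce that $\cL^{-1}$ maps the elements of $X_-$ with zero
mean into those of $X_+$, with norm at most $C_0$. We also solve
$\dot u+\cL u=b(t)$ for $u(0)$ and $b(t)$ of zero mean. With $\kappa=1/2C_0$
and a constant $C_1\ge C_0$, the solution satisfies
\begin{equation}
\|u(t)\|^2+\int_0^t\!ds\,e^{-2\kappa(t-s)}\|u(s)\|_+^2
\le C_1^2\Big[e^{-2\kappa t}\|u(0)\|^2
+\int_0^t\!ds\,e^{-2\kappa(t-s)}\|b(s)\|_-^2\Big]. \label{time}
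\end{equation}
Write $\delta\cB=\cB-\av{\cB}_\eq$. Setting $b=0$, we obtain for any two
square-integrable variables
\begin{equation}
|\av{\delta\cB(t)\,\delta{\cal C}(0)}_\eq|
\le C_1e^{-\kappa t}\|\cB\|\,\|{\cal C}\| . \label{mix}
\end{equation}

From now on, $\delta\le\delta_0/2$, where
$0<\delta_0\le1/(C_1C_{\rm m})$ is a fixed small number. We will decrease
$\delta_0$ a finite number of times.

\section{Linear response}

\subsection{Small boundary temperature changes}

We start with $P_\eq$ at $t=0$ and allow arbitrary measurable
$\delta T_K(t)$. We set $f^{(0)}=1$ and define, for $n\ge1$,
\begin{equation}
\dot f^{(n)}+\cL f^{(n)}=\cM(t)f^{(n-1)},\qquad f^{(n)}(0)=0 .
\end{equation}
Let $a_n^2$ be the supremum over $t$ of the left side of Eq.~(\ref{time}) for
$u=f^{(n)}$. Then $a_0^2=1+1/2\kappa$, and Eqs.~(\ref{Mb}) and (\ref{time})
give $a_n\le(\delta/\delta_0)a_{n-1}$. The solution of Eq.~(\ref{feq}) is
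therefore
\begin{equation}
f(t)=\sum_{n\ge0}f^{(n)}(t),\qquad
\sup_{t\ge0}\|f^{(n)}(t)\|\le C(\delta/\delta_0)^n . \label{series}
\end{equation}
Thus {\it the response series of every square-integrable variable converges
geometrically, uniformly in time and in the protocol.}

To identify the first term, we note that $\cM_K1=-\beta^2j_K$, with $j_K$
taken at $T_K=T$. The equilibrium process is invariant under time reversal
combined with $\Gamma\to\Gamma^*$, and the heat changes sign under this
operation. The mean of $\cJ_K(0)$ conditioned on the past is $j_K$, so its
mean conditioned on the future is $-j_K$\cite{Narayan}. For $t>0$ this gives
\begin{equation}
\chi_{\cB K}(t)\equiv\av{\cB(t)\cJ_K(0)}_\eq=-\av{\cB(t)j_K(0)}_\eq,\qquad
|\chi_{\cB K}(t)|\le Ce^{-\kappa t}\|\cB\| .
\end{equation}
The average at time $t$ then obeys
\begin{equation}
\Big|\av{\delta\cB}_t-\beta^2\sum_K\int_0^tds\,
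\chi_{\cB K}(s)\,\delta T_K(t-s)\Big|\le C\delta^2\|\cB\| \label{linear}
\end{equation}
for all $t\ge0$. This is Eq.~(41) of Ref.~\onlinecite{Onuki}, now with a
remainder that does not grow in time.

\subsection{Approach to a steady state}

Let $u$ be the difference of two normalized solutions of Eq.~(\ref{feq}) with
the same protocol. We use Eq.~(\ref{time}) with $b=\cM u$. The integral on the
right is absorbed by that on the left, leaving
\begin{equation}
\|u(t)\|\le C_1e^{-\kappa t}\|u(0)\| . \label{forget}
\end{equation}
The same holds for any solution of zero mean.

For constant $\delta T_K$, the series
\begin{equation}
f_\st=P_\st/P_\eq=\sum_{n\ge0}(\cL^{-1}\cM)^n1 \label{stseries}
\end{equation}
converges in $X_+$ and solves $\cL f_\st=\cM f_\st$. It is analytic in the two
temperatures. By Eq.~(\ref{forget}), it attracts every normalized
square-integrable $f(0)$ exponentially, so it is nonnegative. The evolution
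contracts the $L^1$ distance, and bounded $f$ are dense in $L^1$. Hence every
initial probability density tends to $P_\st$ in $L^1$, and $P_\st$ is the only
stationary one. By Eq.~(\ref{series}), the limit $t\to\infty$ commutes with
the expansion at every order.

\subsection{Steady-state bulk relations}

The operator form of Eq.~(\ref{sb}) is $\cL\cE_K=\pm\cG/H-j_K$, with the upper
sign at the top. Thus
$\cL^{-1}\cM_K1=\beta^2(\delta\cE_K\mp\cL^{-1}\cG/H)$. In terms of the mean
gradient $\cT=(T_\tp-T_\bt)/H$, Eq.~(\ref{stseries}) becomes
\begin{equation}
\av{\delta\cB}_\st=\beta^2\sum_K\av{\delta\cB\,\delta\cE_K}_\eq\,\delta T_K
-\beta^2\cT\int_0^\infty dt\,\av{\cB(t)\cG(0)}_\eq+O(\delta^2\|\cB\|).
\label{bulk}
\end{equation}
These are the local-equilibrium and dissipative parts in Eq.~(74) of
Ref.~\onlinecite{Onuki}. The integral converges absolutely by
Eq.~(\ref{mix}).

We now take $\cB=\cG$, for which the first part vanishes by parity in $p$.
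Equation~(\ref{sb}) gives
$\av{\cJ_\tp}_\st=-\av{\cJ_\bt}_\st=-\av{\cG}_\st/H$. This analytic function
vanishes whenever $T_\tp=T_\bt$, so
\begin{align}
\av{\cJ_\tp}_\st&=A[\lambda+O(\delta)]\cT, \label{Fourier}\\
\lambda&=\frac{1}{VT^2}\int_0^\infty dt\,\av{\cG(t)\cG(0)}_\eq
=\frac{1}{VT}\|\nabla\cL^{-1}\cG\|^2 . \label{lambda}
\end{align}
The effective conductivity of the film is thus Green's integral in the
thermostatted cell.

Moreover, $\lambda>0$. Otherwise $\cL^{-1}\cG$ would not depend on $x$. Then
$\varphi=\cL^{-1}\cG/H-(\cE_\tp-\cH_\tp)$ would be a function of $(q,p)$ with
$\cA\varphi=\cA\cH_\tp$. We integrate this equation over $x$ with the weights
$\eta$ of Appendix A. Selecting a bottom particle gives
$\p_qY_g\cdot\p_p\varphi=0$, whence $\p_p\varphi=0$. Selecting a top particle
then gives $p\cdot\p_qY_g=0$ for a dense set of $g$, which is false.

\section{Nonlinear theory}

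In this section, the temperatures are constant and we make no expansion. We
set $\Delta\beta=\beta_\bt-\beta_\tp$ and $\gamma_{\rm a}=\Delta\beta/H$.

\subsection{Local-equilibrium distribution}

We define
\begin{equation}
P_\lc\propto\exp(-\beta_\tp\cE_\tp-\beta_\bt\cE_\bt).
\end{equation}
The coordinates of the layer $K$ occur only in the factor
$e^{-\beta_K\cH_K}$. Therefore
\begin{equation}
\cS_KP_\lc=0,\qquad \cA P_\lc=\gamma_{\rm a}\cG P_\lc . \label{lc}
\end{equation}
Since $|\cE_K|\le C(\cH+C)$, the ratio $f_\lc=P_\lc/P_\eq$ lies in $X_+$ and
$\|\cG f_\lc\|\le C$, provided $\delta_0$ is small.

Let $u(t)$ solve Eq.~(\ref{feq}) with $u(0)=-\gamma_{\rm a}\cG f_\lc$, which
has zero mean. By Eq.~(\ref{lc}), the solution starting from $f_\lc$ is
$f(t)=f_\lc+\int_0^tds\,u(s)$. Equation~(\ref{forget}) gives
\begin{equation}
\|u(t)\|+\|f_\st-f(t)\|\le C|\gamma_{\rm a}|e^{-\kappa t}. \label{lcst}
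\end{equation}
Letting $t\to\infty$, we obtain the exact form of Eq.~(\ref{bulk}),
\begin{equation}
\av{\cB}_\st=\av{\cB}_\lc
-\gamma_{\rm a}\int_0^\infty dt\,\av{\cB(t)\cG(0)}_\lc . \label{exact}
\end{equation}
Here the paths start from $P_\lc$ and evolve at the actual wall temperatures.
This is a transient time-correlation formula\cite{Evans}, and
Eq.~(\ref{lcst}) proves that it converges.

\subsection{Steady-state distribution}

For the same initial state, consider
$\varphi(\Gamma,t)=P(\Gamma^*,t)/P_\lc(\Gamma)$. Both $\cA$ and $\cG$ change
sign with $p$, so Eqs.~(\ref{FP}) and (\ref{lc}) give
\begin{equation}
\dot\varphi=\Big[\cA+\sum_K(T_K\nabla_K^2-\nabla_K\cH\cdot\nabla_K)\Big]\varphi
+\gamma_{\rm a}\cG\varphi,\qquad \varphi(0)=1 .
\end{equation}
The bracket is the generator of the process. The Feynman-Kac formula,
justified in Appendix D, yields
\begin{equation}
\varphi(\Gamma,t)=\av{e^{-\cD(t)}}_\Gamma,\qquad
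\cD(t)=-\gamma_{\rm a}\int_0^tds\,\cG(s),
\end{equation}
where $\av{\cdots}_\Gamma$ is the noise average over paths starting at
$\Gamma$. Such finite-time identities are well known\cite{MNV,KN,MN}. With
Eq.~(\ref{lcst}), we can pass to the steady state:
\begin{equation}
P_\st(\Gamma^*)=P_\lc(\Gamma)\av{e^{-\cD(t)}}_\Gamma
+P_\eq(\Gamma){\cal R}(\Gamma,t),\qquad
\|{\cal R}(t)\|\le C|\gamma_{\rm a}|e^{-\kappa t}. \label{MZ}
\end{equation}
This is the McLennan-Zubarev form, the counterpart of Eq.~(123) of
Ref.~\onlinecite{Onuki}, with a bound on the error from cutting off the time
integral.

\subsection{Fluctuation theorem}

Let $Q(t)=\int_0^tds\,\cJ_\tp(s)$. When each path carries the weight
$e^{-\alpha Q(t)}$, the weighted density evolves with the operator
\begin{equation}
{\cal F}_\alpha=-\cA+e^{-\alpha\cH}\cS_\tp e^{\alpha\cH}+\cS_\bt .
\end{equation}
The conjugation replaces $\nabla_\tp$ by $\nabla_\tp+\alpha\nabla_\tp\cH$.
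Thus Eq.~(\ref{feq}) holds with a new operator $\cM'$, polynomial in $\alpha$
and $\delta T_K$. From Eq.~(\ref{force}),
$\|\cM'f\|_-\le C\varepsilon\|f\|_+$ for small
$\varepsilon=|\alpha|+\delta$. However, $\cM'f$ need not have zero mean.

We seek an eigenfunction $f_{\rm R}$ of mean one from
\begin{equation}
f_{\rm R}=1+\cL^{-1}[\cM'f_{\rm R}-\av{\cM'f_{\rm R}}_\eq f_{\rm R}] .
\end{equation}
For small $\varepsilon$, this is a contraction on the set
$\av{f_{\rm R}}_\eq=1$, $\|f_{\rm R}-1\|_+\le1$. Its fixed point
$f_{\rm R}=1+O(\varepsilon)$ is analytic in the parameters. It satisfies
$(\cM'-\cL)f_{\rm R}=\theta f_{\rm R}$ with
$\theta=\av{\cM'f_{\rm R}}_\eq=O(\varepsilon)$. The adjoint of $\cL$ is $\cL$
with the momenta reversed, so the same construction gives a left eigenfunction
$f_{\rm L}=1+O(\varepsilon)$ of mean one. It has the same eigenvalue, since
$\av{f_{\rm L}f_{\rm R}}_\eq\ne0$.

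We decompose a solution as $f(t)=a e^{\theta t}f_{\rm R}+u(t)$ with
$\av{f_{\rm L}u(t)}_\eq=0$. The last condition implies
$|\av{u}_\eq|\le C\varepsilon\|u_\perp\|$, where $u_\perp=u-\av{u}_\eq$. Hence
$\dot u_\perp+\cL u_\perp=\cM'u-\av{\cM'u}_\eq$ has $X_-$ norm at most
$C\varepsilon\|u_\perp\|_+$. As in Eq.~(\ref{forget}), $u$ decays at the rate
$\kappa$, and
\begin{equation}
\av{e^{-\alpha Q(t)}}=a\,e^{\theta(\alpha)t}+O(e^{-\kappa t}),\qquad
a=1+O(\varepsilon). \label{gen}
\end{equation}
This holds uniformly in a complex disk $|\alpha|\le\alpha_0$, where
$|\theta|<\kappa/2$. The same $\theta$ applies whether we start from $P_\st$
or from the canonical distribution at $T_\bt$. In particular, every cumulant
of $Q(t)$ divided by $t$ has a finite limit. We choose $\delta_0$ so that
$|\Delta\beta|<\alpha_0/2$.

The symmetry of $\theta$ follows by the argument of Kurchan\cite{Kurchan} and
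of Lebowitz and Spohn\cite{LS}. With respect to $d\Gamma$, the transpose of
$\cS_K$ is $e^{\beta_K\cH}\cS_Ke^{-\beta_K\cH}$. After reversal of the
momenta, $e^{-\beta_\bt\cH}{\cal F}_\alpha^{\rm T}e^{\beta_\bt\cH}$ therefore
equals ${\cal F}_{\Delta\beta-\alpha}$. For the canonical initial state at
$T_\bt$, the left side of Eq.~(\ref{gen}) is then unchanged by
$\alpha\to\Delta\beta-\alpha$. Consequently
\begin{equation}
\theta(\alpha)=\theta(\Delta\beta-\alpha). \label{GC}
\end{equation}

We expand $\theta(\Delta\beta)=\theta(0)=0$ and use
$\theta'(0)=-\av{\cJ_\tp}_\st$ with Eq.~(\ref{Fourier}). This proves the
surface expression\cite{Harrowell}
\begin{equation}
\lambda=\frac{H}{2AT^2}\lim_{t\to\infty}\frac{\av{Q(t)^2}_\eq}{t}.
\end{equation}
Since $\lambda>0$, we have $\theta''>0$ for small real $\alpha$ and small
$\delta$. The local G\"artner-Ellis theorem\cite{DZ} and Eq.~(\ref{GC}) now
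give the Gallavotti-Cohen relation\cite{GC} in the steady state,
\begin{equation}
\lim_{\epsilon\to0}\lim_{t\to\infty}\frac1t\ln
\frac{{\rm Prob}(|Q(t)/t-J|<\epsilon)}{{\rm Prob}(|Q(t)/t+J|<\epsilon)}
=\Delta\beta\,J , \label{FT}
\end{equation}
for $J$ in a symmetric open interval containing the mean heat flow.

\section{Summary and Remarks}

We have derived the response theory of a fluid film from its equations of
motion, assuming only (a) and (b). There are constants $\kappa,\delta_0>0$ for
which the following statements hold.\\
(i) The equilibrium time-correlation functions of all square-integrable
variables decay at least at the rate $\kappa$, as in Eq.~(\ref{mix}).\\
(ii) For any protocol with $|\delta T_K(t)|\le\delta_0/2$, the response series
(\ref{series}) converges uniformly in time. The linear formulas (\ref{linear})
and (\ref{bulk}) have errors of order $\delta^2$, and $0<\lambda<\infty$.\\
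(iii) For constant temperatures in this range, the stationary density is
unique, exponentially attracting, and analytic in the temperatures. It obeys
the decomposition (\ref{exact}), the McLennan-Zubarev formula (\ref{MZ}), and
the fluctuation theorem (\ref{FT}).

We close with the limitations. (1) The proof of Eq.~(\ref{key}) gives no
estimate of $\kappa$ or $\delta_0$ in terms of $N$. We have not shown that
$P_\lc$ relaxes in a microscopic time, as proposed in
Ref.~\onlinecite{Onuki}. (2) Our $\lambda$ includes the boundary resistance.
Its convergence to the bulk conductivity as $H\to\infty$ is not proved here.
(3) Overdamped motion of the bound particles is essential to our argument. We
make no claim for inertial Langevin or Nos\'e-Hoover thermostats. (4) When
$\psi$ has a finite range, Appendix A uses rare large excursions of a bound
particle. For real-analytic $\psi$, its argument works with displacements in
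any small ball, by analytic continuation.

\appendix

\section{Forces exerted by one bound particle}

For a function $g$ on the closed cell, we write $Y_g(q)=\sum_ig({\bm r}_i)$.
We select a bound particle $k$ in either layer. Let $\eta(x)$ be the product
of a real test function $\eta_1({\bm x}_k)$ with zero integral and a real test
function of the other bound positions with unit integral. Then
\begin{equation}
\int dx\,\eta\cH=Y_g+{\rm const},\qquad
\int dx\,\eta\cA=-\p_qY_g\cdot\p_p , \label{A1}
\end{equation}
where
\begin{equation}
g({\bm r})=\int d{\bm x}\,\eta_1({\bm x})\psi({\bm r}-{\bm x}). \label{A2}
\end{equation}

{\it The functions (\ref{A2}) are dense in the $C^2$ functions on the closed
cell.} By the Hahn-Banach theorem, it suffices to show that a continuous
functional $\tau$ annihilating them is zero. Such a $\tau$ is a distribution
supported in the closed cell. Its value on $\psi(\cdot-{\bm x})$ is
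independent of ${\bm x}$, and it is zero because $\psi$ and its derivatives
decay in $z$. Fourier transformation gives
$\hat\tau({\bm k},k_z)\hat\psi(-{\bm k},-k_z)=0$ for each lateral wave vector
${\bm k}$. By (b), the second factor is continuous in $k_z$ and nonzero on
some interval. The first is entire in $k_z$, so it vanishes identically and
$\tau=0$.

Every configuration in the phase space has distinct particle positions. We can
prescribe $g$ independently in small disjoint balls around them. In the
resulting neighborhood, $Y_g$ can therefore equal any single coordinate $q_a$,
or $|q|^2/2$. In particular, suppose that a locally integrable $\varphi(q,p)$
satisfies $\p_qY_g\cdot\p_p\varphi=0$, as a distribution, for all $g$ in
Eq.~(\ref{A2}). By density it does so for all $C^2$ functions $g$, and hence
$\p_p\varphi=0$.

\section{Virial inequality at high energy}

Let $\pi(x|q)\propto e^{-\beta(\cH_\tp+\cH_\bt)}$ be the normalized
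equilibrium density of $x$ at fixed $q$, and let $\Pi$ denote the average over
it. We construct a real smooth function $\Phi(\Gamma)$ such that {\it $\Phi$,
$\nabla\Phi$, and $\cA\Phi$ are bounded and}
\begin{equation}
\Pi\cA\Phi\ge c-C/E . \label{B1}
\end{equation}
In this appendix a dot means application of $\cA$.

{\it Virial of a one-body sum.} Let $g$ be smooth on the closed cell, with
$\p_zg=0$ on both walls. Denote its gradient and Hessian by $g'$ and $g''$.
For $Y=Y_g$, we have $|\dot Y|\le C\sqrt E$ and
\begin{align}
m\ddot Y={}&\sum_im{\bm v}_i\cdot g''({\bm r}_i){\bm v}_i
+\sum_{i<j}[g'({\bm r}_i)-g'({\bm r}_j)]\cdot{\bm F}_{ij}
-\sum_i\p_zg({\bm r}_i)w'(z_i)\nonumber\\
&+\sum_ig'({\bm r}_i)\cdot({\bm F}_i^\tp+{\bm F}_i^\bt). \label{B2}
\end{align}
The difference of the gradients is $O(r_{ij})$, and $\p_zg$ vanishes at least
linearly at the walls. Thus Eq.~(\ref{core}) gives $|\ddot Y|\le CE$ in spite
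of the singular forces. Only the last sum depends on $x$, and it is bounded.

{\it Covering of the configurations.} Take any $q^0$ in the $N$th power of the
closed cell, so that coincident particles and particles on the walls are
allowed. Call its distinct occupied points the centers. Choose $\ell$ so small
that the balls of radius $3\ell$ about the centers are disjoint from one
another and from their periodic images, and meet a wall only if their center
lies on that wall.

Let $g$ be a smooth nondecreasing function of the distance $r$ from the
nearest center, equal to $r^2/2$ for $r\le\ell$ and constant for $r\ge2\ell$.
It has $\p_zg=0$ on the walls, and $Y(q^0)=0$. If $Y(q)<\ell^2/2$, each
particle is within $\ell$ of a center, and we can estimate the terms of
Eq.~(\ref{B2}) as follows.

The first sum is twice the kinetic energy. A pair near the same center
contributes ${\bm r}_{ij}\cdot{\bm F}_{ij}\ge c\phi({\bm r}_{ij})-C$. A
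particle near a center on a wall contributes at least $cw(z_i)-C$ to the third
sum. For all other pairs and particles, both the potential and its
contribution are bounded. Therefore
\begin{equation}
\ddot Y\ge cE-C\qquad(Y<\ell^2/2).
\end{equation}

The sets $Y<\ell^2/4$ form an open cover of a compact space. We select a
finite subcover, labeled by $\nu$. Let $\chi_\nu(Y)$ be smooth with values in
$[0,1]$, equal to 1 for $Y\le\ell_\nu^2/4$ and to 0 for $Y\ge\ell_\nu^2/2$.
Then $\sum_\nu\chi_\nu(Y_\nu)\ge1$, and
$\Phi_1=\sum_\nu\chi_\nu(Y_\nu)\dot Y_\nu$ satisfies
\begin{equation}
\dot\Phi_1=\sum_\nu(\chi_\nu\ddot Y_\nu+\chi_\nu'\dot Y_\nu^2)
\ge c_2E-C-C_2\sum_\nu\dot Y_\nu^2 . \label{B4}
\end{equation}

{\it Correctors.} Given $\epsilon>0$, Appendix A provides weights $\eta_\nu$
of zero integral such that $Z_\nu(q)=\int dx\,\eta_\nu\cH$ obeys
$|\p_q(Z_\nu-Y_\nu)|\le\epsilon$ everywhere. We define
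\begin{equation}
n_\nu(x,q)=T\eta_\nu(x)/\pi(x|q).
\end{equation}
This function and its first derivatives are bounded, since $\eta_\nu$ has
compact support. From $\int dx\,\eta_\nu=0$ we obtain
\begin{equation}
\Pi n_\nu=0,\qquad
\Pi\dot n_\nu=-T\int dx\,\eta_\nu\cA\ln\pi=\dot Z_\nu .
\end{equation}
The first identity removes the first three sums of Eq.~(\ref{B2}) from
$\Pi(n_\nu\ddot Y_\nu)$, which is therefore bounded. For
$\Phi_2=\sum_\nu n_\nu\dot Y_\nu$, it follows that
\begin{equation}
\Pi\dot\Phi_2=\sum_\nu[\dot Z_\nu\dot Y_\nu+\Pi(n_\nu\ddot Y_\nu)]
\ge\sum_\nu\dot Y_\nu^2-C_3\epsilon E-C_\epsilon , \label{B7}
\end{equation}
where $C_3$ does not depend on $\epsilon$.

We fix $\epsilon=c_2/(2C_2C_3)$ and set $\Phi=(\Phi_1+C_2\Phi_2)/E$. The
numerator and its gradient in $x$ are $O(\sqrt E)$, while $\cA$ applied to it
is $O(E)$. In addition, $E$ is independent of $x$ and
$\dot E=\sum_i{\bm v}_i\cdot({\bm F}_i^\tp+{\bm F}_i^\bt)=O(\sqrt E)$. Thus
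$\Phi$, $\nabla\Phi$, and $\dot\Phi$ are bounded, and differentiation of the
denominator contributes only $O(1/E)$. Equations (\ref{B4}) and (\ref{B7})
give Eq.~(\ref{B1}) with $c=c_2/2$.

\section{Proof of the basic inequality}

Suppose that Eq.~(\ref{key}) fails. Then there are test functions $f_n$ of
zero mean with $\|f_n\|_+=1$, and numbers $\zeta_n=\sigma_n+i\omega_n$ with
$\sigma_n\ge0$, such that $\|(\zeta_n+\cL)f_n\|_-\to0$. We pair this with
$\overline{f_n}$ and take the real part. As $\cA$ is antisymmetric, we get
$\sigma_n\|f_n\|^2+T\|\nabla f_n\|^2\to0$. Using
$\|\nabla^\dagger\cdot\nabla f_n\|_-\le\|\nabla f_n\|$, we find
\begin{equation}
\|f_n\|\to1,\qquad\|\nabla f_n\|\to0,\qquad
\|(\cA+i\omega_n)f_n\|_-\to0 . \label{C1}
\end{equation}
The density $\pi(x|q)$ is a Gaussian times a factor bounded above and below by
positive constants. It thus obeys a Poincar\'e inequality uniformly in $q$.
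The functions $\varphi_n=\Pi f_n$ of $y=(q,p)$ consequently satisfy
\begin{equation}
\|f_n-\varphi_n\|\le C\|\nabla f_n\|\to0 . \label{C2}
\end{equation}
We pass to subsequences whenever necessary.

{\it Weak limit.} Let $\varphi(y)$ be the common weak limit of $f_n$ and
$\varphi_n$. If $|\omega_n|\to\infty$, division of the last relation in
Eq.~(\ref{C1}) by $\omega_n$ shows that $\varphi=0$. If $\omega_n\to\omega$,
we have $(\cA+i\omega)\varphi=0$ as a distribution. Integration with the
weights of Appendix A gives $\p_p\varphi=0$. Then
$(p/m)\cdot\p_q\varphi+i\omega\varphi=0$ for all $p$, so $\p_q\varphi=0$. The
phase space is connected and the mean is zero. Thus $\varphi=0$ in both cases.

{\it Strong convergence at bounded energy.} We use the following
theorem\cite{Gerard,Tartar}. If $\varphi_n\to0$ weakly in $L^2_{\rm loc}$,
there is a nonnegative, locally finite measure $\rho$ on pairs $(y,\xi)$ with
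$|\xi|=1$ such that, along a subsequence,
\begin{equation}
\int dy\,\overline{\varphi_n}\,{\sf O}\varphi_n\to\int a\,d\rho . \label{C3}
\end{equation}
Here ${\sf O}$ is any classical pseudodifferential operator of order zero with
a compactly supported kernel. Its principal symbol $a(y,\xi)$ is homogeneous
of degree zero in $\xi=(\xi_q,\xi_p)$. We show that $\rho=0$.

Let $\eta(x)$ be any real test function. Since ${\sf O}$ acts only on $y$, the
functions $\eta P_\eq^{-1}{\sf O}f_n$ and
$\eta P_\eq^{-1}{\sf O}^\dagger f_n$ are bounded in $X_+$, where the adjoint
refers to $dy$. The operator $\cA_n=\cA+i\omega_n$ is anti-Hermitian with
respect to $dy$ at each $x$. Hence Eq.~(\ref{C1}) gives
\begin{equation}
\int dx\,dy\,\eta\,\overline{f_n}\,[\cA,{\sf O}]f_n
=-\int dx\,dy\,\eta\,\big(\overline{\cA_nf_n}\;{\sf O}f_n
+\overline{{\sf O}^\dagger f_n}\;\cA_nf_n\big)\to0 .
\end{equation}
The commutator has order zero, so Eq.~(\ref{C2}) allows us to replace $f_n$ by
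$\varphi_n$ on the left. Writing $\int dx\,\eta\cA={\cal V}(y)\cdot\p_y$, we
obtain from Eq.~(\ref{C3})
\begin{equation}
\int[{\cal V}\cdot\p_ya-\p_y({\cal V}\cdot\xi)\cdot\p_\xi a]\,d\rho=0 .
\label{C5}
\end{equation}

First take the weights of Eq.~(\ref{A1}). By density, every $C^2$ function $g$
satisfies
\begin{equation}
\int[\p_qY_g\cdot\p_pa-(\p_q\p_qY_g\,\xi_p)\cdot\p_{\xi_q}a]\,d\rho=0 .
\end{equation}
Let $a$ be supported over one of the neighborhoods in Appendix A. The linear
choices of $Y_g$ give $\int\p_pa\,d\rho=0$. The same holds with $a$ multiplied
by any component of $q$. The choice $Y_g=|q|^2/2$ therefore leaves
$\int\xi_p\cdot\p_{\xi_q}a\,d\rho=0$. For a test function $\chi(y)\ge0$
supported over this neighborhood, put
\begin{equation}
a_s=\frac{\chi(y)|\xi_p|^2}{|\xi_q+s\xi_p|^2+|\xi_p|^2}.
\end{equation}
Since $\p_sa_s=\xi_p\cdot\p_{\xi_q}a_s$, the integral $\int a_s\,d\rho$ is
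independent of $s$. It tends to zero as $s\to\infty$ by dominated convergence.
Its value at $s=0$ then shows that $\rho$ is concentrated on $\xi_p=0$.

Next take a weight with $\int dx\,\eta=1$. Then ${\cal V}=(p/m,F(q))$ with a
smooth force $F$. We choose $a=\chi(y)\,\xi_q\cdot\xi_p/|\xi|^2$. On
$\xi_p=0$, the integrand of Eq.~(\ref{C5}) equals $-\chi/m$. Hence $\rho=0$,
and $\varphi_n\to0$ strongly on compact sets. The sets $E\le R$ are compact in
the $y$ space, so
\begin{equation}
\av{|\varphi_n|^2/E}_\eq\to0 . \label{C8}
\end{equation}

{\it High energy.} For the function $\Phi$ of Appendix B, $\Phi f_n$ is
bounded in $X_+$. Integration by parts and Eq.~(\ref{C1}) give
\begin{equation}
\av{|f_n|^2\cA\Phi}_\eq
=-2\,{\rm Re}\,\av{\Phi\,\overline{f_n}\,\cA_nf_n}_\eq\to0 .
\end{equation}
On the other hand, $\cA\Phi$ is bounded. Equations (\ref{C2}), (\ref{B1}), and
(\ref{C8}) then yield
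\begin{equation}
\av{|f_n|^2\cA\Phi}_\eq=\av{|\varphi_n|^2\,\Pi\cA\Phi}_\eq+o(1)\ge c+o(1).
\end{equation}
This contradiction proves Eq.~(\ref{key}).

\section{Time evolution}

{\it Existence and uniqueness.} If $u\in X_+$ and $\cA u\in X_-$, both can be
approximated simultaneously using test functions. We first multiply $u$ by a
smooth cutoff $\chi_R=\chi(\cH/R)$, equal to 1 for $\cH\le R$ and to 0 for
$\cH\ge2R$. It commutes with $\cA$, and $\nabla\chi_R=O(R^{-1/2})$ because
$|\nabla\cH|^2\le C(\cH+C)$. We then mollify. The coefficients are smooth on
the support, so the commutator of $\cA$ with the mollifier tends to zero
strongly in $L^2$ by Friedrichs' lemma. Thus Eq.~(\ref{key}) and the
antisymmetry of $\cA$ extend to such $u$.

The same approximation applies to $\p_t+\cA$. Any solution of
$\dot u+\cL u=b$, with $\|u\|_+$ and $\|b\|_-$ locally square-integrable in
time, therefore obeys
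\begin{equation}
\frac12\frac{d}{dt}\|u\|^2+T\|\nabla u\|^2
={\rm Re}\,\av{\overline{u}\,b}_\eq . \label{D1}
\end{equation}
This gives uniqueness in that class. Existence follows from the same identity
for test functions and Lions' extension of the Lax-Milgram theorem, as for the
kinetic Fokker-Planck equation\cite{Degond}. Likewise,
$(\zeta+\cL)^{-1}:X_-\to X_+$ exists for ${\rm Re}\,\zeta>0$.

{\it Proof of Eq.~(\ref{time}).} On functions of zero mean, this resolvent has
norm at most $C_0$. Its Taylor series about any point of the right half-plane
has radius at least $1/C_0$. It thus continues analytically to
${\rm Re}\,\zeta\ge-\kappa$, with norm at most $2C_0$.

Suppose first that $u(0)=0$. By causality we may set $b=0$ after the time $t$.
The Laplace transform of $u$ is the resolvent applied to that of $b$. The
Paley-Wiener and Plancherel theorems give
\begin{equation}
\int_0^tds\,e^{2\kappa s}\|u(s)\|_+^2
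\le4C_0^2\int_0^tds\,e^{2\kappa s}\|b(s)\|_-^2 . \label{D2}
\end{equation}
For general $u(0)$, Eq.~(\ref{D1}) bounds $u$ for $s\le1$ in terms of the
data. We apply Eq.~(\ref{D2}) to $\min(s,1)u(s)$, which vanishes initially and
whose source has the extra term $u(s)$ for $s<1$. This bounds the integral on
the left of Eq.~(\ref{time}). Finally, Eq.~(\ref{D1}) implies
\begin{equation}
\frac{d}{ds}\big(e^{2\kappa s}\|u\|^2\big)
\le e^{2\kappa s}[(2\kappa+1)\|u\|_+^2+\|b\|_-^2],
\end{equation}
whose integration bounds $\|u(t)\|$.

{\it Path averages.} To identify our solutions with averages over the process,
we multiply $\cA$ by $\chi_R$ and the probability current in $\cS_K$ by
$\chi_R^2$. The coefficients are then smooth and compactly supported, so the
Fokker-Planck and Feynman-Kac representations are classical. Equations
(\ref{sb}) and (\ref{lc}) hold with $\cG$ replaced by $\chi_R\cG$.

For small $\delta$ and $\alpha$, the energy identity and Eq.~(\ref{force}),
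applied to $\chi_Rf$, bound $\|f(t)\|$ and
$\int_0^tds\,\|\chi_R\nabla f\|^2$ at fixed $t$, uniformly in $R$. Every weak
limit as $R\to\infty$ thus lies in the uniqueness class and is our solution.

The paths are unchanged until $\cH$ reaches $R$, and the probability that this
happens before $t$ tends to zero. The weights $e^{-\alpha Q}$ are uniformly
integrable, since the bound at $2\,{\rm Re}\,\alpha$ controls their second
moments. The same is true of $e^{-\cD}$ for the initial state $P_\lc$. Indeed,
$\cD=\Delta\beta[Q-\cE_\tp(t)+\cE_\tp(0)]$, and both
$e^{2\Delta\beta\cE_\tp}$ and $f_\lc e^{-2\Delta\beta\cE_\tp}$ are
square-integrable for small $\delta_0$. All the representations therefore pass
to the limit.

\end{document}
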